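\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\ep}{\epsilon}
\allowdisplaybreaks

\begin{document}

\title[Tridiagonal models for discrete and $(q,t)$-ensembles]{Tridiagonal models for discrete and $(q,t)$-deformed $\beta$-ensembles via Koornwinder polynomials}
\author{Claude}
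\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the matrix models of Dumitriu--Edelman and Killip--Nenciu to the discrete $\beta$-ensembles of Meixner and Krawtchouk type, to Macdonald's circular $(q,t)$-ensemble, and to the Koornwinder ensembles. The entries of our models are built from independent pairs of noncommuting variables, while the coefficients of their characteristic polynomials commute. In the discrete case, the model is a Laguerre tridiagonal matrix with Euler derivations added on its diagonal. The proofs rest on the dual Cauchy identities of Macdonald and Mimachi. As an application, we obtain Gaussian fluctuations at high temperature for all three families.
\end{abstract}

\maketitle

\section*{Introduction}

Dumitriu and Edelman \cite{DE} realized the Hermite and Laguerre $\beta$-ensembles, for every $\beta>0$, as spectra of tridiagonal matrices built from independent random variables. Killip and Nenciu \cite{KN} did the same for the circular and Jacobi ensembles, by running the Szeg\H{o} recursion with independent Verblunsky coefficients. These models replace a long-range interaction by a product measure, and much of the theory for general $\beta$ is built on them, see for instance \cite{DE2,RRV,VV}.

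The classical ensembles have two well-studied deformations. The first consists of the discrete $\beta$-ensembles of Borodin, Gorin and Guionnet \cite{BGG}, which include Jack measures on partitions. We refer to \cite{BoGG,CD} for recent work on them. The second consists of the $(q,t)$-ensembles attached to Macdonald and Koornwinder polynomials \cite{Gus,Koo,Mat,Ols,vDS}. To our knowledge, no model with independent entries was available for general $\beta$ in either setting. They have been studied by means of loop equations and symmetric functions instead.

\medskip

The purpose of this paper is to construct such models. We keep both the tridiagonal structure and the independence, and we let the two variables attached to a given site be noncommuting. The discrete case is the easiest to state. Consider the Meixner $\beta$-ensemble $\ell_1>\dots>\ell_n$ with parameters $\theta=\beta/2$, $\gamma$ and $\xi$, defined in \eqref{discrete} below. Let $w_1,\dots,w_{2n-1}$ be independent Gamma variables, where $w_{2j-1}$ has shape $\gamma+(j-1)\theta$ and $w_{2j}$ has shape $j\theta$. Put $\partial_k=w_k\frac{\partial}{\partial w_k}$ and $w_0=\partial_0=0$, and let $J$ be the $n\times n$ tridiagonal matrix with entries
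\begin{equation}\label{J}
J_{jj}=\frac{w_{2j-1}+\xi w_{2j-2}}{1-\xi}+\partial_{2j-2}-\partial_{2j-1}-\gamma,\qquad
J_{j,j+1}=\frac{\xi w_{2j-1}}{1-\xi},\qquad J_{j+1,j}=\frac{w_{2j}}{1-\xi}.
\end{equation}
We prove that the differential operators $\det(u-J)$ commute and that, for all $m$,
\begin{equation}\label{main}
\E\prod_{j=1}^m\prod_{i=1}^n(u_j-\ell_i)=\E\big[\det(u_1-J)\cdots\det(u_m-J)\cdot 1\big].
\end{equation}
The left-hand sides determine the ensemble. As $\xi\to1$, the derivations drop out of $(1-\xi)J$, and what remains is the Laguerre model of \cite{DE}. Table~\ref{table} lists all the models obtained in this paper.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Ensemble & Recursion & Independent variables & Theorem\\
\hline
Macdonald circular & Szeg\H{o} & $n-1$ thermal $q$-oscillators, one phase & \ref{thmA}\\
Koornwinder, $q$-Racah & Szeg\H{o} & $2n-1$ $q$-oscillators in boundary states & \ref{thmK}\\
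Meixner, Krawtchouk & three-term & $2n-1$ pairs $(w_k,\partial_k)$ & \ref{thmM}\\
\hline\\
\end{tabular}
\caption{Ensembles of $n$ particles and their models.}
\label{table}
\end{table}

A consequence is that the power sums of the particles become sums of variables with finite range of dependence, as they are in the classical models. We use this to prove a central limit theorem in the high temperature regime, where $n\beta$ stays bounded (Theorem~\ref{thmCLT}). In this regime, laws of large numbers for discrete systems are given in \cite{CD}, and central limit theorems for continuous systems in \cite{Xu}.

Let us compare our results with earlier work.
\begin{enumerate}
\item Finn and Vanicat \cite{FV}, building on Lazarescu's study of the open exclusion process \cite{Laz}, wrote the Koornwinder polynomials of rectangular shape as matrix products of $q$-oscillators. Proposition~\ref{propK} is a form of their result, and Proposition~\ref{propA} is a type $A$ counterpart in the spirit of \cite{CGW}. We give short complete proofs in the normalization we need. What is new is that these matrix products are Szeg\H{o} recursions, that they describe the ensembles, and that they degenerate to \eqref{J}.
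\item Computing averages of characteristic polynomials from a dual Cauchy identity is the method of Bump and Gamburd \cite{BG}. Matsumoto \cite{Mat} applied it to Macdonald's weight. Proposition~\ref{propCauchy} is of this kind.
\item The proofs in \cite{DE,KN} compute the Jacobian of a spectral map, which is not available here. On the other hand, their models are ordinary random matrices and ours are not. In the circular case we have operators on a Hilbert space, and the ensemble is their spectral law in a positive product state. In the other two cases, the product functional is not claimed to be positive on the whole algebra, and the result is an equality of all joint moments.
\end{enumerate}

Our strategy is the following. The dual Cauchy identity exchanges $q$ with $t$, and the number $n$ of particles with the number $m$ of characteristic polynomials. It turns the average of $m$ characteristic polynomials into one rectangular Macdonald or Koornwinder polynomial in $m$ variables. That polynomial is characterized by a difference equation, which we check for the model one site at a time.

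\medskip

The paper is organized as follows. Section~\ref{secBack} introduces the ensembles, the oscillators and the Szeg\H{o} recursion. Section~\ref{secCauchy} recalls the dual Cauchy identities, and Section~\ref{secEx} contains the exchange relations common to all cases. The circular ensemble is treated first, in Section~\ref{secA}, since it shows the method in its simplest form. Sections~\ref{secK} and~\ref{secM} deal with the Koornwinder and the discrete ensembles, and Section~\ref{secCLT} with high temperature. We work out the case of two particles in Section~\ref{secExample} and close with some questions.

\bigskip\noindent 2020 Mathematics Subject Classification. 60B20, 33D52, 05E05.

\section{Background on ensembles and oscillators}\label{secBack}

\subsection{The three families of ensembles}

Throughout, $0<q,t<1$ and $(u;q)_k=\prod_{0\le l<k}(1-uq^l)$. A symbol $\pm$ inside a factor stands for the product over both signs. The \emph{Macdonald ensemble} is the probability measure on the torus $\mathbb{T}^n$ with density proportional to
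\[
\prod_{i\ne j}\frac{(x_i/x_j;q)_\infty}{(tx_i/x_j;q)_\infty}.
\]
For $a,b,c,d$ in the open unit disc, real or in conjugate pairs, the \emph{Koornwinder ensemble} has density proportional to
\begin{equation}\label{Kdens}
\prod_i\frac{(x_i^{\pm2};q)_\infty}{(ax_i^{\pm1};q)_\infty(bx_i^{\pm1};q)_\infty(cx_i^{\pm1};q)_\infty(dx_i^{\pm1};q)_\infty}\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1};q)_\infty}{(tx_i^{\pm1}x_j^{\pm1};q)_\infty}.
\end{equation}
Finally, let $\theta>0$. A \emph{discrete $\beta$-ensemble} \cite{BGG} lives on the points $\ell_i=\lambda_i+(n-i)\theta$, where $\lambda$ is a partition with at most $n$ parts. It has probabilities proportional to
\begin{equation}\label{discrete}
\prod_{i<j}\frac{\Gamma(\ell_i-\ell_j+1)\,\Gamma(\ell_i-\ell_j+\theta)}{\Gamma(\ell_i-\ell_j)\,\Gamma(\ell_i-\ell_j+1-\theta)}\prod_i\mathsf{w}(\ell_i).
\end{equation}
In the \emph{Meixner} case, $\mathsf{w}(x)=\xi^x\Gamma(x+\gamma)/\Gamma(x+1)$ with $0<\xi<1$ and $\gamma>0$. In the \emph{Krawtchouk} case, $\xi<0$ and $\gamma=-M-(n-1)\theta$ for a positive integer $M$. One then imposes $\lambda_1\le M$ and takes $\mathsf{w}(x)=|\xi|^x/(\Gamma(x+1)\Gamma(1-\gamma-x))$. In both cases, $(x+1)\mathsf{w}(x+1)=\xi(x+\gamma)\mathsf{w}(x)$.

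\subsection{The $q$-oscillator and its states}

Let $\cA$ be the algebra generated by $\alpha$ and $\alpha^*$ with the relation
\[
\alpha\alpha^*-q\,\alpha^*\alpha=1-q.
\]
The monomials $\alpha^{*i}\alpha^j$ form a basis of $\cA$. This algebra acts on $\ell^2(\mathbb{N})$ by the bounded operator $\alpha|l\rangle=\sqrt{1-q^l}\,|l-1\rangle$ and its adjoint. For $0<\tau<1$, the \emph{thermal state} is $\omega_\tau(X)=(1-\tau)\sum_l\tau^l\langle l|X|l\rangle$. It satisfies
\begin{equation}\label{thermal}
\omega_\tau(X\alpha)=\tau\,\omega_\tau(\alpha X),\qquad
\omega_\tau(X\alpha^*)=\tau^{-1}\omega_\tau(\alpha^*X),\qquad
\omega_\tau(\alpha^{*i}\alpha^j)=\delta_{ij}\frac{\tau^i(q;q)_i}{(q\tau;q)_i}.
\end{equation}
We also need the \emph{boundary states} of Derrida, Evans, Hakim and Pasquier \cite{DEHP}, written with Askey--Wilson parameters as in \cite{USW}.

\begin{lemma}\label{lemState}
Assume $abcd\,q^l\neq1$ for all $l\ge0$. There is a unique linear form $\omega=\omega_{a,c|b,d}$ on $\cA$ such that $\omega(1)=1$ and, for all $X$,
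\[
\omega\big((\alpha^*+ac\,\alpha-a-c)X\big)=0=\omega\big(X(\alpha+bd\,\alpha^*-b-d)\big).
\]
Its values on monomials are polynomials in $q,a,b,c,d$ and the $(1-abcd\,q^l)^{-1}$.
\end{lemma}

\begin{proof}
Put $R=\alpha+bd\,\alpha^*-b-d$. By triangularity, the $\alpha^{*i}R^j$ form a basis of $\cA$. So the classes $v_l$ of the $\alpha^{*l}$ form a basis of $\cA/\cA R$, in which
\[
\alpha v_l=-bd\,q^lv_{l+1}+(b+d)q^lv_l+(1-q^l)v_{l-1}.
\]
Hence $\alpha^*+ac\,\alpha-a-c$ sends $v_l$ to $(1-abcd\,q^l)v_{l+1}$ plus lower terms. Its image is therefore a complement of $\mathbb{C}v_0$, and both assertions follow.
\end{proof}

\subsection{The Szeg\H{o} recursion}

Write $\alpha_k,\alpha_k^*$ for the generators of the $k$-th factor of $\cA^{\otimes N}$, which we call the \emph{site} $k$. Different sites commute. They are \emph{independent} for any linear form which is a tensor product.

\begin{definition}
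Set $A_0(z)=z$ and $B_0(z)=1$. For $1\le k\le N$, set
\begin{equation}\label{szego}
A_k(z)=z\big(A_{k-1}(z)-\alpha_kB_{k-1}(z)\big),\qquad B_k(z)=B_{k-1}(z)-\alpha_k^*A_{k-1}(z).
\end{equation}
\end{definition}

For scalar $\alpha_k$, this is the Szeg\H{o} recursion for the pair $(z\Phi_k,\Phi_k^*)$. The polynomial $A_k$ is monic of degree $k+1$ and vanishes at $0$, while $B_k$ has degree at most $k$ and constant term $1$. Both are \emph{multiaffine}: each of their monomials contains at most one generator from each site. Linear substitutions within each site are thus well defined on them. Two such substitutions will be used, and their effect follows from \eqref{szego} by induction.
\begin{itemize}
\item Exchanging every $\alpha_k$ with $\alpha_k^*$ exchanges $A_k(z)$ with $z^{k+1}B_k(1/z)$.
\item The automorphism $\vartheta_s:\alpha_k\mapsto s^k\alpha_k$, $\alpha_k^*\mapsto s^{-k}\alpha_k^*$ satisfies
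\begin{equation}\label{theta}
\vartheta_s(A_k(z))=s^{k+1}A_k(z/s),\qquad\vartheta_s(B_k(z))=B_k(z/s).
\end{equation}
\end{itemize}

\section{Koornwinder polynomials and the dual Cauchy identities}\label{secCauchy}

\subsection{Macdonald polynomials}

We recall some facts from \cite[Chapter VI]{Mac}. Denote by $\mathsf{T}_{q,i}$ the shift $x_i\mapsto qx_i$. The operator
\[
\cM_{q,t}=\sum_i\prod_{j\ne i}\frac{1-tx_i/x_j}{1-x_i/x_j}\,\mathsf{T}_{q,i}
\]
is triangular on the monomial symmetric polynomials $m_\lambda$ for the dominance order, with generically distinct diagonal entries. The polynomial $P_\lambda(x;q,t)$ is its unique eigenfunction of the form $m_\lambda$ plus lower terms. These polynomials are orthogonal for the Macdonald ensemble, and $P_{(r^n)}=(x_1\cdots x_n)^r$ in $n$ variables. They satisfy
\begin{equation}\label{CauchyA}
\prod_{i=1}^n\prod_{j=1}^m(1+x_iz_j)=\sum_{\lambda\subseteq(m^n)}P_\lambda(x;q,t)\,P_{\lambda'}(z;t,q).
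\end{equation}

\subsection{Koornwinder polynomials}

Let $W_n$ be the group of permutations and inversions of $x_1,\dots,x_n$. Koornwinder's operator \cite{Koo} is
\[
\cD_{q,t}=\sum_{i}\sum_{\varepsilon=\pm1}\frac{(1-ax_i^\varepsilon)(1-bx_i^\varepsilon)(1-cx_i^\varepsilon)(1-dx_i^\varepsilon)}{(1-x_i^{2\varepsilon})(1-qx_i^{2\varepsilon})}\prod_{j\neq i}\frac{1-tx_i^\varepsilon x_j^{\pm1}}{1-x_i^\varepsilon x_j^{\pm1}}\,(\mathsf{T}_{q,i}^\varepsilon-1).
\]
It acts triangularly on the $W_n$-orbit sums of monomials, for the order defined by $\mu_1+\dots+\mu_i\le\lambda_1+\dots+\lambda_i$ for all $i$. Its diagonal entries are
\[
\Omega_\lambda=\sum_it^{i-1}(q^{-\lambda_i}-1)(1-abcd\,t^{2n-2i}q^{\lambda_i-1}).
\]
For generic parameters these are distinct, and the monic eigenfunctions are the Koornwinder polynomials $K_\lambda(x;q,t)$. Mimachi \cite[Theorem 2.1]{Mim} proved that
\begin{equation}\label{CauchyK}
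\prod_{i=1}^n\prod_{j=1}^m(z_j+z_j^{-1}-x_i-x_i^{-1})=\sum_{\lambda\subseteq(m^n)}(-1)^{|\lambda|}K_\lambda(x;q,t)\,K_{\widehat\lambda}(z;t,q),
\end{equation}
where $\widehat\lambda=(n-\lambda_m',\dots,n-\lambda_1')$ and both polynomials have the same parameters $a,b,c,d$.

We call the parameters \emph{admissible} if $\Omega_\lambda\ne0$ for all $\lambda\neq0$, and $abcd\,t^{k-1}q^l\ne1$ for $1\le k\le 2n-1$ and $l\geq0$. This holds whenever $abcd$ is real and less than $1$. By triangularity, there is then a unique linear form $\E$ on $W_n$-invariant Laurent polynomials with
\begin{equation}\label{Kfun}
\E(1)=1,\qquad\E(\cD_{q,t}f)=0\quad\text{for all }f.
\end{equation}
Its values are rational in the parameters and regular at admissible points. It is the expectation for every probability measure for which $\cD_{q,t}$ is symmetric. This covers the ensemble \eqref{Kdens}, by \cite{Koo}. It also covers the $q$-Racah ensembles of van Diejen and Stokman \cite{vDS}, for which $ab\,t^{n-1}q^M=1$ and $x_i=at^{n-i}q^{\lambda_i}$ with $\lambda\subseteq(M^n)$.

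\subsection{Averages of characteristic polynomials}

\begin{proposition}\label{propCauchy}
\begin{enumerate}
\item For the Macdonald ensemble, put $\chi(z)=\prod_i(z-x_i)$. Then, for $0\le r\le m$,
\[
\E\big[\chi(0)^{r-m}\chi(z_1)\cdots\chi(z_m)\big]=P_{(n^r)}(z_1,\dots,z_m;t,q).
\]
\item For the form \eqref{Kfun} with generic parameters, put $\chi(z)=\prod_i(z-x_i)(z-x_i^{-1})$. Then
\[
\E\big[\chi(z_1)\cdots\chi(z_m)\big]=(z_1\cdots z_m)^n\,K_{(n^m)}(z_1,\dots,z_m;t,q).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case, $\chi(z)=\chi(0)\prod_i(1-z\overline{x_i})$ and $\chi(0)^r=(-1)^{nr}P_{(r^n)}(x)$. Expand by \eqref{CauchyA}. By orthogonality, only $\lambda=(r^n)$ contributes. In the second case, \eqref{Kfun} gives $\E(K_\lambda)=0$ for $\lambda\ne0$, so only $\lambda=0$ contributes in \eqref{CauchyK}.
\end{proof}

\section{Exchange relations and symmetrization}\label{secEx}

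\subsection{Exchange relations}

The step \eqref{szego} is the Lax matrix of the $q$-boson chain \cite{BIK}, and the next lemma is a form of its Yang--Baxter equation.

\begin{lemma}\label{lemEx}
Let $A=A_k$ and $B=B_k$. Then $A(z)A(y)$, $B(z)B(y)$ and $A(z)B(y)+B(z)A(y)$ are symmetric in $z$ and $y$, and
\begin{equation}\label{ZF}
A(z)B(y)-qB(z)A(y)=\frac{z-qy}{z-y}\big(A(z)B(y)-A(y)B(z)\big).
\end{equation}
In particular, for any central element $\eta$, the coefficients of $A(z)+\eta B(z)$ commute.
\end{lemma}

\begin{proof}
Write $A_z$ for $A(z)$, and similarly for the others. Antisymmetrizing \eqref{ZF} gives $B_zA_y-B_yA_z=A_yB_z-A_zB_y$, so the third symmetry follows from \eqref{ZF}. Moreover, \eqref{ZF} is equivalent to the vanishing of
\[
\mathcal{Z}=(z-qy)A_yB_z-(1-q)yA_zB_y-q(z-y)B_zA_y.
\]
Everything is immediate for $k=0$. Assume the lemma holds for $(A,B)$, and put $A'=z(A-\alpha B)$ and $B'=B-\alpha^*A$, where $\alpha,\alpha^*$ commute with $A,B$. The three symmetries show that $A'_zA'_y$ and $B'_zB'_y$ are symmetric.

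Now expand the expression $\mathcal{Z}'$ attached to $(A',B')$. The terms linear in $\alpha$ or $\alpha^*$ carry the factor $(z-qy)-(1-q)z-q(z-y)=0$. Using $q\alpha^*\alpha=\alpha\alpha^*-(1-q)$ in the others, we get
\[
y^{-1}\mathcal{Z}'=\mathcal{Z}+\alpha\alpha^*\big[(z-qy)B_yA_z-(1-q)zB_zA_y-(z-y)A_zB_y\big].
\]
Substituting $B_yA_z=B_zA_y+A_zB_y-A_yB_z$ turns the bracket into $-\mathcal{Z}$. Hence $\mathcal{Z}'=0$.
\end{proof}

\subsection{Two symmetrizers}

Put $\mathsf{c}(z)=\frac{1-qz}{1-z}$ and $\mathsf{g}(z)=\frac{(1-bz)(1-dz)}{1-z^2}$. On rational functions of $z_1,\dots,z_m$, define
\[
\cS^Af=\sum_{\sigma\in\mathfrak{S}_m}\sigma\Big(f\prod_{i<j}\mathsf{c}(z_i/z_j)\Big),\qquad
\cS^{BC}f=\sum_{\sigma\in W_m}\sigma\Big(f\prod_{i<j}\mathsf{c}(z_i/z_j)\mathsf{c}(z_iz_j)\prod_i\mathsf{g}(z_i)\Big).
\]
By Macdonald's identity \cite{Mac72}, the image of $1$ is a constant, namely
\begin{equation}\label{const}
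C_m^A=\prod_{i=1}^m\frac{1-q^i}{1-q},\qquad C_m^{BC}=C_m^A\,(bd;q)_m.
\end{equation}
Let $s_i$ exchange $z_i$ and $z_{i+1}$ for $i<m$, and let $s_m$ invert $z_m$. For $\cS=\cS^A$ or $\cS^{BC}$, and for any $f$,
\begin{equation}\label{kill}
\cS\big(\mathsf{c}(z_{i+1}/z_i)(1-s_i)f\big)=0,\qquad\cS^{BC}\big(\mathsf{g}(z_m^{-1})(1-s_m)f\big)=0.
\end{equation}
Indeed, the extra factor makes the product in the definition of $\cS$ invariant under the reflection concerned, and $(1-s_i)f$ changes sign under it.

Now fix a linear form $\omega$ on $\cA^{\otimes N}$, and write $A=A_N$ and $B=B_N$. To a word $\tau$ of length $m$ in the letters $A$ and $B$, attach
\[
\Psi_\tau=\omega\big(\tau_1(z_1)\cdots\tau_m(z_m)\big).
\]

\begin{lemma}\label{lemSym}
For both symmetrizers, $\cS\Psi_{\cdots AB\cdots}=q\,\cS\Psi_{\cdots BA\cdots}$. This remains true if all the $\Psi_\tau$ are multiplied by the same power of $z_1\cdots z_m$.
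\end{lemma}

\begin{proof}
Suppose the two letters are in positions $i$ and $i+1$. Then \eqref{ZF} reads
\[
\Psi_{\cdots AB\cdots}-q\Psi_{\cdots BA\cdots}=\mathsf{c}(z_{i+1}/z_i)(1-s_i)\Psi_{\cdots AB\cdots},
\]
and we apply \eqref{kill}.
\end{proof}

\section{Dual Cauchy identity and the model for the Macdonald ensemble}\label{secA}

\subsection{The model and main theorem}

Take $N=n-1$. Let $\eta$ be multiplication by the coordinate on $L^2(\mathbb{T})$. We work on $\ell^2(\mathbb{N})^{\otimes(n-1)}\otimes L^2(\mathbb{T})$ with the state
\[
\omega=\omega_t\otimes\omega_{t^2}\otimes\dots\otimes\omega_{t^{n-1}}\otimes\mathrm{Haar},
\]
and we set
\[
T(z)=A(z)+\eta B(z)=z^n+H_1z^{n-1}+\dots+H_n.
\]

\begin{theorem}\label{thmA}
The operators $H_1,\dots,H_n$ are bounded, normal, and commute with each other. Under their joint spectral measure in the state $\omega$, the zeros of $T$ are distributed as the Macdonald ensemble.
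\end{theorem}

\begin{remark}
Let $t=q^{\beta/2}$ and $q\to1$. By \eqref{thermal}, $\alpha_k$ converges in moments to a rotation invariant scalar variable with $|\alpha_k|^2\sim\mathrm{Beta}(1,k\beta/2)$. These are the Verblunsky coefficients of the circular model of \cite{KN}, listed in reverse order.
\end{remark}

\subsection{The difference equation}

Let $Z_r$ be the sum of the $\Psi_\tau$ over the words containing the letter $A$ exactly $r$ times. Since $\eta$ is uniform,
\[
Z_r=\omega\big(\eta^{r-m}T(z_1)\cdots T(z_m)\big).
\]

\begin{proposition}\label{propA}
We have $Z_r=P_{(n^r)}(z_1,\dots,z_m;t,q)$.
\end{proposition}

\begin{proof}
By continuity we may assume that $q,t$ are generic. Lemma~\ref{lemEx} shows that $Z_r$ is symmetric. Since $\omega\circ\vartheta_s=\omega$, it is homogeneous of degree $nr$ by \eqref{theta}. Its degree in each variable is at most $n$, and the coefficient of $(z_1\cdots z_r)^n$ is $1$. Hence $Z_r$ is $m_{(n^r)}$ plus lower terms, and it suffices to show that it is an eigenfunction of $\cM_{t,q}$.

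By Lemma~\ref{lemSym}, the functions $\cS^A\Psi_\tau$ coming from $Z_r$ are positive multiples of one another. Their sum is $\cS^AZ_r=C^A_mZ_r$. So each of them is a scalar multiple of $Z_r$.

Next, \eqref{thermal} gives $\omega(XY)=\omega(\vartheta_t(Y)X)$. Together with \eqref{theta}, this yields
\[
\omega\big(XA(tz)\big)=t^n\omega\big(A(z)X\big),\qquad\omega\big(XB(tz)\big)=\omega\big(B(z)X\big).
\]
Therefore $f=Z_r(tz_1,z_2,\dots,z_m)=Z_r(z_2,\dots,z_m,tz_1)$ is a linear combination of the same $\Psi_\tau$, and $\cS^Af$ is a multiple of $Z_r$. But $f$ is symmetric in $z_2,\dots,z_m$. Summing first over the permutations of these variables, we get $\cS^Af=C^A_{m-1}\cM_{t,q}Z_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The $H_k$ commute by Lemma~\ref{lemEx}, and $H_n=\eta$. Taking adjoints exchanges $\alpha_k$ and $\alpha_k^*$, so $z^nT(1/\bar z)^*=\eta^{-1}T(z)$. This means that $H_k^*=H_n^{-1}H_{n-k}$, where $H_0=1$. In particular, the $H_k$ are normal.

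The coefficients $h_k$ of $\chi(z)$ satisfy the same relations $\overline{h_k}=h_n^{-1}h_{n-k}$. A monomial of degree $m$ in the $H_k$ and $H_k^*$ is thus a coefficient of $\eta^{r-m}T(z_1)\cdots T(z_m)$ for some $0\le r\le m$, and likewise for $\chi$. By Propositions~\ref{propCauchy} and~\ref{propA}, the vectors $(H_k)$ and $(h_k)$ have the same mixed moments. Both laws have compact support, so they are equal.
\end{proof}

\section{Dual Cauchy identity and the model for the Koornwinder ensembles}\label{secK}

\subsection{The model and main theorem}

We now take $N=2n-1$ and $T(z)=A(z)+B(z)$, which is monic of degree $2n$. Let $\omega$ be the tensor product of the following boundary states:
\begin{equation}\label{states}
\omega_{at^{j-1},\,ct^{j-1}\,|\,b,\,d}\ \text{ at the site }2j-1,\qquad
\omega_{-t^j,\,-act^{j-1}\,|\,-1,\,-bd}\ \text{ at the site }2j.
\end{equation}
The four parameters of the site $k$ have product $abcd\,t^{k-1}$, so $\omega$ exists for admissible parameters.

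\begin{theorem}\label{thmK}
The coefficients of $T(z)$ commute. For admissible parameters and all $m$,
\[
\omega\big(T(z_1)\cdots T(z_m)\big)=\E\prod_{j=1}^m\prod_{i=1}^n(z_j-x_i)(z_j-x_i^{-1}),
\]
where $\E$ is the form \eqref{Kfun}. In particular, the coefficients of $T(z)$ have the same joint moments as those of $\prod_i(z-x_i)(z-x_i^{-1})$ in the Koornwinder and $q$-Racah ensembles.
\end{theorem}

The proof follows the plan of Section~\ref{secA}. The cyclicity of the thermal state is replaced by two reflection relations. We write $\hA=z^{-n}A$, $\hB=z^{-n}B$ and $\hT=\hA+\hB$.

\subsection{Reflection relations}

Put $\mu_k=-(b+d)$ for $k$ odd, $\mu_k=1+bd$ for $k$ even, and
\[
R_k=\alpha_k+bd\,\alpha_k^*+\mu_k.
\]
Write $X\equiv Y$ when $X-Y=\sum_kR_kY_k$, where $Y_k$ is multiaffine and does not involve the site $k$. We allow coefficients rational in $z^{1/2}$. Note that $R_k$ commutes with $Y_k$.

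\begin{lemma}\label{lemRefl}
For any scalars $b$ and $d$, we have
\begin{equation}\label{right}
\hT(z^{-1})\equiv\hT(z),\qquad\mathsf{g}(z^{-1})\big(\hA(z)-\hA(z^{-1})\big)\equiv\hA(z)+bd\,\hB(z).
\end{equation}
\end{lemma}

\begin{proof}
Let $V_k(z)$ be the column vector $z^{-(k+1)/2}(A_k(z),B_k(z))^{\mathsf t}$, so that $V_k=M_kV_{k-1}$ with $M_k$ as below. Put $\Delta=z-z^{-1}$ and $\phi=z-b-d+bd\,z^{-1}$, and set
\[
M_k(z)=\begin{pmatrix}z^{1/2}&-z^{1/2}\alpha_k\\-z^{-1/2}\alpha_k^*&z^{-1/2}\end{pmatrix},\qquad
Q_k=\begin{pmatrix}\mu_{k+1}z^{-1}+\mu_k&-bd\,\Delta\\\Delta&\mu_{k+1}z+\mu_k\end{pmatrix}.
\]
Multiplying out, and using $\mu_{k+1}=\mu_{k-1}$, we find
\[
\phi\,V_0(z^{-1})=Q_0V_0(z),\qquad
M_k(z^{-1})Q_{k-1}-Q_kM_k(z)=\Delta R_k\begin{pmatrix}-z^{-1/2}&0\\0&z^{1/2}\end{pmatrix}.
\]
By induction, $\phi\,V_k(z^{-1})\equiv Q_kV_k(z)$. For $k=2n-1$ we have $V_k=(\hA,\hB)^{\mathsf t}$ and
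\[
Q_k=\phi\cdot\mathrm{Id}+\Delta\begin{pmatrix}-1&-bd\\1&bd\end{pmatrix}.
\]
The sum of the two rows gives the first relation. The first row gives the second one, because $\phi/\Delta=\mathsf{g}(z^{-1})$.
\end{proof}

By \eqref{states}, $\omega(XR_k)=0$ for all $X$ and $k$. So the relations \eqref{right} may be applied to the rightmost factor under $\omega$. We now derive the relation for the leftmost factor. Put $\mathsf{g}_0(z)=\frac{(1-az)(1-cz)}{1-tz^2}$.

\begin{lemma}\label{lemLeft}
For all $X$, we have
\[
\mathsf{g}_0(z)\,\omega\Big(\big(\hT(1/tz)-\hT(z)\big)X\Big)=(t^{-n}-1)\,\omega\Big(\big(\hB(z)+ac\,t^{n-1}\hA(z)\big)X\Big).
\]
\end{lemma}

\begin{proof}
Let $s=t^{1/2}$. Apply Lemma~\ref{lemRefl} with $(a/s,c/s)$ in place of $(b,d)$, and with the variable $y$ in place of $z$. Then exchange $\alpha_k$ with $\alpha_k^*$ and apply $\vartheta_s$. The element $R_k$ becomes $s^{-k}$ times
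\[
\alpha_k^*+ac\,t^{k-1}\alpha_k-(a+c)t^{j-1}\quad(k=2j-1),\qquad
\alpha_k^*+ac\,t^{k-1}\alpha_k+t^j+ac\,t^{j-1}\quad(k=2j).
\]
By \eqref{states}, $\omega$ vanishes on the right ideal generated by these elements.

Put $z=1/(sy)$. By \eqref{theta}, $\hA(y)$ and $\hB(y)$ become $s^{-n}\hB(z)$ and $s^n\hA(z)$. The inversion of $y$ becomes $z\mapsto1/tz$, and the factor $\mathsf{g}(y^{-1})$ becomes $\mathsf{g}_0(z)$. So, modulo the same right ideal, $\hB+t^n\hA$ is invariant under $z\mapsto1/tz$, and
\[
\mathsf{g}_0(z)\big(\hB(z)-\hB(1/tz)\big)=\hB(z)+ac\,t^{n-1}\hA(z).
\]
The invariance gives $\hT(1/tz)-\hT(z)=(t^{-n}-1)(\hB(z)-\hB(1/tz))$, and the lemma follows.
\end{proof}

\subsection{The difference equation}

\begin{proposition}\label{propK}
For generic parameters, $Z=\omega(\hT(z_1)\cdots\hT(z_m))$ equals $K_{(n^m)}(z;t,q)$.
\end{proposition}

\begin{proof}
The function $Z$ is $W_m$-invariant by Lemma~\ref{lemEx} and \eqref{right}. Its exponents lie in $[-n,n]$, and the coefficient of $(z_1\cdots z_m)^n$ is $1$. It remains to show that $Z$ is an eigenfunction of $\cD_{t,q}$.

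Put $\widehat\Psi_\tau=(z_1\cdots z_m)^{-n}\Psi_\tau$ and $\cS=\cS^{BC}$. By \eqref{right},
\[
\mathsf{g}(z_m^{-1})(1-s_m)\widehat\Psi_{\cdots A}=\widehat\Psi_{\cdots A}+bd\,\widehat\Psi_{\cdots B}.
\]
Hence $\cS\widehat\Psi_{\cdots A}=-bd\,\cS\widehat\Psi_{\cdots B}$ by \eqref{kill}. With Lemma~\ref{lemSym}, we can move each letter $A$ to the right end and change it into $B$. Thus every $\cS\widehat\Psi_\tau$ is a scalar multiple of $\cS\widehat\Psi_{B\cdots B}$. Their sum is $\cS Z=C_m^{BC}Z\neq0$, so each of them is a scalar multiple of $Z$.

Since $Z$ is invariant under the inversion of $z_1$, Lemma~\ref{lemLeft} shows that
\[
f=\mathsf{g}_0(z_1)\big(Z(tz_1,z_2,\dots,z_m)-Z\big)
\]
is a linear combination of the $\widehat\Psi_\tau$. So $\cS f$ is a multiple of $Z$. On the other hand, $f$ is invariant under the subgroup $W_{m-1}$ acting on $z_2,\dots,z_m$. Summing over this subgroup first gives $\cS f=C^{BC}_{m-1}\cD_{t,q}Z$.
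\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmK}]
Commutativity is Lemma~\ref{lemEx}. For generic parameters, the identity follows from Propositions~\ref{propCauchy} and~\ref{propK}. Both of its sides are rational in the parameters and regular at admissible points, by Lemma~\ref{lemState} and the remarks after \eqref{Kfun}. It therefore holds at all such points.
\end{proof}

\section{The tridiagonal model for discrete $\beta$-ensembles}\label{secM}

\subsection{The model and main theorem}

Put $\mathsf{s}_{2j-1}=\gamma+(j-1)\theta$ and $\mathsf{s}_{2j}=j\theta$. On polynomials in $w_1,\dots,w_{2n-1}$, let $\E$ be the product form with
\[
\E w_k^l=\mathsf{s}_k(\mathsf{s}_k+1)\cdots(\mathsf{s}_k+l-1).
\]
In the Meixner case, this is the expectation for independent Gamma variables. For a polynomial $X$ in the operators $w_k$ and $\partial_k$, set $\omega(X)=\E[X\cdot1]$.

Let $J$ be the matrix \eqref{J}. In each nonzero term of the expansion of $\det(u-J)$, different factors involve different sites. The determinant is therefore unambiguous.

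\begin{theorem}\label{thmM}
The coefficients of $\det(u-J)$ commute. For the Meixner and Krawtchouk ensembles, for every $\theta>0$ and all $m$,
\[
\omega\big(\det(u_1-J)\cdots\det(u_m-J)\big)=\E\prod_{j=1}^m\prod_{i=1}^n(u_j-\ell_i).
\]
\end{theorem}

We derive this from Theorem~\ref{thmK}. Choose $\rho$ with $\rho^2=\xi$, put $\ep=1-q$, and let $q\to1$ along the admissible parameters
\[
t=q^\theta,\qquad(a,b,c,d)=(\rho^{-1},\rho q^\gamma,0,0).
\]

\subsection{The limit of the recursion}

Introduce new generators $D_k,E_k$ by
\[
(\alpha_k,\alpha_k^*)=\begin{cases}\big(\rho(1-\ep D_k),\ \rho^{-1}(1-\ep E_k)\big)&k\text{ odd},\\
\big(-(1-\ep D_k),\ -(1-\ep E_k)\big)&k\text{ even}.\end{cases}
\]
They satisfy $D_kE_k=qE_kD_k+D_k+E_k$. Write $[x]=(1-q^x)/(1-q)$, and let $\gamma_k=\gamma$ for $k$ odd and $\gamma_k=0$ for $k$ even. The product $\omega_q$ of the states \eqref{states} is characterized by $\omega_q(1)=1$ and
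\[
\omega_q(E_kX)=[\lfloor k/2\rfloor\theta]\,\omega_q(X),\qquad\omega_q(XD_k)=[\gamma_k]\,\omega_q(X).
\]
In the basis of products of the $E_k^iD_k^j$, the structure constants are polynomials in $q$. So both the algebra and the form have a limit at $q=1$. This limit is realized by
\[
D_k=\partial_k+\gamma_k,\qquad E_k=w_k-D_k,
\]
with the form $\omega$. Indeed, $[D_k,E_k]=w_k=D_k+E_k$ and $D_k\cdot1=\gamma_k$. Moreover $\E[(w_k-\partial_k)f]=\mathsf{s}_k\E f$, and $\mathsf{s}_k-\gamma_k=\lfloor k/2\rfloor\theta$.

\begin{lemma}\label{lemLim}
For $z=\rho(1+\ep u)$, the element $\ep^{-n}T(z)$ is a polynomial in $\ep$, $u$ and the $D_k,E_k$. Its value at $\ep=0$ is $(\xi-1)^n\det(u-J)$.
\end{lemma}

\begin{proof}
Put $\zeta=1+\ep u$. Suppose that $A_{2j-1}=\ep^j\mathsf{A}_j$ and $B_{2j-1}=\ep^j\mathsf{B}_j$ with $\mathsf{A}_j,\mathsf{B}_j$ polynomial, and put $S_j=\mathsf{A}_j+\mathsf{B}_j$. By \eqref{szego},
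\[
A_{2j}=\ep^j\rho\zeta(S_j-\ep D_{2j}\mathsf{B}_j),\qquad B_{2j}=\ep^j(S_j-\ep E_{2j}\mathsf{A}_j).
\]
This also holds for $j=0$, with $S_0=1$ and $D_0=E_0=0$. One more step of \eqref{szego} produces a further factor $\ep$. With $G_j=E_{2j}\mathsf{A}_j-D_{2j}\mathsf{B}_j$, we obtain at $\ep=0$
\[
\mathsf{A}_{j+1}=\xi\big((u+D_{2j+1})S_j+G_j\big),\qquad\mathsf{B}_{j+1}=(E_{2j+1}-u)S_j-G_j.
\]
It follows that $\xi^{-1}\mathsf{A}_j+\mathsf{B}_j=w_{2j-1}S_{j-1}$, that is, $(1-\xi)\mathsf{A}_j=\xi(w_{2j-1}S_{j-1}-S_j)$. Since $G_j=w_{2j}\mathsf{A}_j-D_{2j}S_j$, we get
\[
(1-\xi)G_j=\xi w_{2j-1}w_{2j}S_{j-1}-\big(\xi w_{2j}+(1-\xi)D_{2j}\big)S_j.
\]
Adding the formulas for $\mathsf{A}_{j+1}$ and $\mathsf{B}_{j+1}$ now gives
\[
S_{j+1}=(\xi-1)(u-J_{j+1,j+1})S_j-\xi w_{2j-1}w_{2j}S_{j-1},
\]
where the last term is absent for $j=0$. This is the recurrence for $(\xi-1)^j$ times the leading principal minors of $u-J$.
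\end{proof}

\subsection{The limit of the ensemble}

Define an operator on symmetric polynomials in $\ell_1,\dots,\ell_n$ by
\[
\cL F(\ell)=\sum_i\sum_{\varepsilon=\pm1}r_i^\varepsilon(\ell)\big(F(\ell+\varepsilon\mathbf{e}_i)-F(\ell)\big),
\]
where
\[
r_i^+=\xi(\ell_i+\gamma)\prod_{j\ne i}\frac{\ell_i-\ell_j+\theta}{\ell_i-\ell_j},\qquad
r_i^-=\ell_i\prod_{j\ne i}\frac{\ell_i-\ell_j-\theta}{\ell_i-\ell_j}.
\]

\begin{lemma}\label{lemGen}
The expectation for \eqref{discrete} is the only linear form $\Lambda$ on symmetric polynomials with $\Lambda(1)=1$ and $\Lambda\circ\cL=0$.
\end{lemma}

\begin{proof}
The function $\cL F$ is symmetric with at most simple poles on the hyperplanes $\ell_i=\ell_j$, so it is a polynomial. If $F$ is homogeneous of degree $k$, then $\cL F$ is $(\xi-1)kF$ plus terms of lower degree. This gives uniqueness.

The coefficient $r_i^\varepsilon$ vanishes when the move $\ell\mapsto\ell+\varepsilon\mathbf{e}_i$ leaves the state space. Otherwise, taking ratios in \eqref{discrete} gives $\mathbb{P}(\ell)r_i^+(\ell)=\mathbb{P}(\ell+\mathbf{e}_i)r_i^-(\ell+\mathbf{e}_i)$. The terms of $\E(\cL F)$ therefore cancel in pairs. The sum converges absolutely, since $\mathbb{P}$ has finite support or decays geometrically.
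\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmM}]
Commutativity follows from Lemmas~\ref{lemEx} and~\ref{lemLim}. Put
\[
U(z)=\frac{z+z^{-1}-\rho-\rho^{-1}}{\ep(\rho-\rho^{-1})}.
\]
As $q\to1$, we have $U(\rho(1+\ep u))\to u$ and $U(\rho^{-1}q^{\ell})\to\ell$. For a symmetric polynomial $F$, let $\Lambda_q(F)$ be the value of the form \eqref{Kfun} on $F(U(x_1),\dots,U(x_n))$. We have
\[
(z-x_i)(z-x_i^{-1})=\ep z(\rho-\rho^{-1})\big(U(z)-U(x_i)\big).
\]
So Theorem~\ref{thmK} and Lemma~\ref{lemLim} give, for $z_j=\rho(1+\ep u_j)$,
\[
\Lambda_q\Big(\prod_{i,j}(U(z_j)-\ell_i)\Big)\longrightarrow\omega\big(\det(u_1-J)\cdots\det(u_m-J)\big).
\]
By interpolation in the $u_j$, the forms $\Lambda_q$ converge on every product of elementary symmetric polynomials. They thus converge to a form $\Lambda$, and the limit above is $\Lambda(\prod_{i,j}(u_j-\ell_i))$.

It remains to identify $\Lambda$. By triangularity, $-(1-\xi)\ep^{-1}\cD_{q,t}$ maps $F(U(x))$ to $F_q(U(x))$, where $F_q$ is a symmetric polynomial with $\deg F_q\le\deg F$. By \eqref{Kfun}, $\Lambda_q(F_q)=0$. Now put $x_i=\rho^{-1}q^{\ell_i}$ with the $\ell_i$ distinct. The shift $\mathsf{T}_{q,i}$ becomes $\ell_i\mapsto\ell_i+1$, and the coefficient of $\mathsf{T}_{q,i}^\varepsilon-1$ in $\cD_{q,t}$ is
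\[
-\frac{\ep}{1-\xi}\,r_i^\varepsilon(\ell)+O(\ep^2).
\]
Hence $F_q(U(x))\to\cL F(\ell)$. As the degrees are bounded, interpolation shows that $F_q\to\cL F$ coefficientwise. Therefore $\Lambda(\cL F)=0$, and we conclude by Lemma~\ref{lemGen}.
\end{proof}

\section{Gaussian fluctuations at high temperature}\label{secCLT}

In this section, $n\to\infty$ and $\theta$ depends on $n$, with $n\theta$ converging to a finite limit. We put $t=q^\theta$ and keep all other parameters fixed. Let $p_k$ denote $\sum_ix_i^k$ in the Macdonald ensemble, $\sum_i(x_i^k+x_i^{-k})$ in the Koornwinder ensemble \eqref{Kdens}, and $\sum_i\ell_i^k$ in the Meixner ensemble.

\begin{theorem}\label{thmCLT}
In each of the three cases, $n^{-1}\E p_k$ converges. The variables $n^{-1/2}(p_k-\E p_k)$, for $k\geq1$, converge jointly, in moments and in law, to a centered and possibly degenerate Gaussian family.
\end{theorem}

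\begin{proof}
We first show that the power sums are local. Expanding \eqref{szego}, we obtain
\[
z^{-N-1}T(z)=\sum_{\mathcal{F}}\prod_{[i,j]\in\mathcal{F}}\alpha_i^*\alpha_j\,z^{-(j-i)},
\]
where $\mathcal{F}$ runs over the families of disjoint integer intervals $[i,j]$ with $0\le i<j\le N+1$. Here $\alpha_0^*=-1$ and $\alpha_{N+1}=-\eta$, with $\eta=1$ in the Koornwinder case. There is a similar expansion of $u^{-n}\det(u-J)$, in which the interval $[2j-2,2j-1]$ has weight $-J_{jj}u^{-1}$ and the interval $[2j-2,2j+1]$ has weight $-J_{j,j+1}J_{j+1,j}u^{-2}$.

In all cases we thus have a series $\Theta(y)=\sum_{\mathcal{F}}\prod_{I\in\mathcal{F}}X_Iy^{e(I)}$, where $X_I$ only involves the sites in $I$ and $|I|\le2e(I)$. Define $\mathsf{P}_k$ by $\log\Theta=-\sum_k\mathsf{P}_ky^k/k$. By Theorems~\ref{thmA}, \ref{thmK} and~\ref{thmM}, the $\mathsf{P}_k$ have the same joint moments as the $p_k$. In the Macdonald case, this includes their adjoints.

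Regard the $X_I$ as indeterminates that commute when the intervals are disjoint. Suppose we keep only two families of intervals, with each interval of the first disjoint from each interval of the second, and set the other $X_I$ to zero. Then $\Theta$ splits into two commuting factors, and $\log\Theta$ splits into a sum. So the intervals occurring in any word of $\log\Theta$ form an overlapping cluster. Grouping the words by their leftmost site, we get
\[
\mathsf{P}_k=\sum_i\mathsf{h}_{k,i},
\]
where $\mathsf{h}_{k,i}$ involves only the sites in $[i,i+2k]$. Away from the two ends, its expression in the generators depends only on $k$ and the parity of $i$, up to translation.

Next, define the cumulants of noncommuting elements by the usual formula
\[
\operatorname{cum}(Y_1,\dots,Y_r)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{\mathsf{b}\in\pi}\omega\Big(\prod_{l\in\mathsf{b}}Y_l\Big),
\]
where $\pi$ runs over the set partitions of $\{1,\dots,r\}$ and each inner product is in increasing order. This expression is multilinear. It vanishes when the $Y_l$ split into two nonempty groups involving disjoint sets of sites, because $\omega$ then factorizes. A joint cumulant of the $p_k$, or of the $p_k$ and $\overline{p_k}$, is therefore a sum of $O(n)$ local terms.

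Apart from $O(1)$ bounded terms at the ends, the total contribution at the site $i$ has the form $f(i\theta,\theta)$. Here $f$ is one of two continuous functions on $[0,\infty)^2$, chosen according to the parity of $i$. Continuity follows from \eqref{thermal} in the Macdonald case, from Lemma~\ref{lemState} and $abcd<1$ in the Koornwinder case, and from the Gamma moments in the Meixner case. By convergence of Riemann sums, every joint cumulant divided by $n$ has a limit. After centering and dividing by $\sqrt n$, the cumulants of order two converge and all others tend to zero.
\end{proof}

\section{A worked example}\label{secExample}

We illustrate Theorems~\ref{thmA}, \ref{thmK} and~\ref{thmM} with $n=2$ particles.

\subsection{The Macdonald ensemble}
There is one oscillator, and $T(z)=z^2-(\alpha+\eta\alpha^*)z+\eta$. By \eqref{thermal},
\[
\E|x_1+x_2|^2=\omega_t(\alpha\alpha^*+\alpha^*\alpha)=\frac{(1-q)(1+t)}{1-qt}.
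\]
This is the coefficient of $z_1z_2$ in $P_{(2)}(z_1,z_2;t,q)$, as Proposition~\ref{propCauchy} predicts.

\subsection{The Koornwinder ensemble}
Take $c=d=0$. Since $T(z)$ is multiaffine, $\omega(T(z))$ is obtained by replacing $(\alpha_k,\alpha_k^*)$ with $(b,a)$, $(-1,-t)$ and $(b,at)$ for $k=1,2,3$. We find
\[
z^{-2}\omega(T(z))=z^2+z^{-2}-(1+t)(a+b)(z+z^{-1})+(1+t)(1+ab)+t(a^2+b^2),
\]
which is the Al-Salam--Chihara polynomial of degree two in base $t$.

\subsection{The Meixner ensemble}
The variables $w_1,w_2,w_3$ have shapes $\gamma$, $\theta$ and $\gamma+\theta$, and
\[
J=\frac1{1-\xi}\begin{pmatrix}w_1&\xi w_1\\w_2&w_3+\xi w_2\end{pmatrix}+\begin{pmatrix}-\partial_1-\gamma&0\\0&\partial_2-\partial_3-\gamma\end{pmatrix}.
\]
Computing $\omega(\operatorname{tr}J)$, $\omega(\det J)$ and $\omega(\operatorname{tr}J\det J)$ gives
\[
\E(\ell_1+\ell_2)=\theta+\frac{2\xi(\gamma+\theta)}{1-\xi},\qquad
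\E(\ell_1\ell_2)=\frac{\xi^2\gamma(\gamma+\theta)}{(1-\xi)^2},
\]
\[
\operatorname{Cov}(\ell_1+\ell_2,\ell_1\ell_2)=\frac{2\xi^2\gamma(\gamma+\theta)}{(1-\xi)^3}.
\]
The third value is obtained from the second by applying $\xi\frac{\partial}{\partial\xi}$, as the form of the weight \eqref{discrete} requires.

\section{Future works}

\begin{enumerate}
\item The Hahn and Racah $\beta$-ensembles are also limits of the $q$-Racah ones. The substitution used in Section~\ref{secM} does not apply to them, and we have not computed their limiting models.
\item It would be interesting to know whether the Koornwinder and discrete ensembles are spectral laws in \emph{positive} product states, as the Macdonald ensemble is.
\item The classical models lead to stochastic differential operators at the edge and in the bulk \cite{RRV,VV}. One may ask for the corresponding limits of \eqref{J} and \eqref{szego}.
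\end{enumerate}

\end{document}
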